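\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\sep}{sep_E}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\title{Small Separators in Every Subgraph: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moshkovitz and Shapira constructed graphs of large average degree and nearly logarithmic girth whose $t$-vertex subgraphs have separators of size $(t/\log t)(\log\log t)^2$. These graphs show that several expander decomposition theorems are close to optimal. We make two contributions.
\begin{itemize}
\item We give a short proof of their theorem, with the same constants and the same range of parameters. The proof never estimates the expansion of a graph. It finds the separator directly, from a random hitting set.
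\item With one further argument we remove the factor $(\log\log t)^2$ when the degree is bounded. This answers a question of Moshkovitz and Shapira in that case, and the resulting bound $O(t/\log t)$ is optimal.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems on sparse graphs are solved by first cutting the graph into expanders, or by passing to a single expanding subgraph. Algorithmic examples include the work on unique games by Trevisan~\cite{Trevisan} and by Arora, Barak and Steurer~\cite{ABS}. In extremal graph theory the method goes back to Koml\'os and Szemer\'edi~\cite{KS}; see Montgomery's survey~\cite{Montgomery}. The expansion available in these arguments is weak, about $1/\log t$ for a piece with $t$ vertices. Moshkovitz and Shapira~\cite{MS} proved that this weakness is unavoidable, by exhibiting graphs in which every subgraph is cheap to cut. We need the following notion in order to state their result.

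\begin{definition}[Separator]
A set of edges of a $t$-vertex graph $H$ is an \emph{edge separator} if, once it is deleted, the vertices can be split into two parts of size at most $2t/3$ with no edge between them. The least size of such a set is denoted $\sep(H)$. A set of vertices with the same property is a \emph{vertex separator}.
\end{definition}

To obtain a separator it is enough to leave no component with more than $2t/3$ vertices. Indeed, one can then form one part by collecting components, largest first, until it has at least $t/3$ vertices. Logarithms are to base $2$ throughout, and forests have infinite girth. Our purpose is to give a short proof of the main theorem of~\cite{MS}.

\begin{theo}[\cite{MS}, Theorem~1]\label{theo:main}
Let $2\le k\le\frac{1}{648}\log\log n$. Some graph $G$ on $n$ vertices has the following three properties.
\begin{enumerate}
\item Its average degree is at least $k$ and its maximum degree is at most $6k$.
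\item Its girth is at least $\log n/(6k)^2$.
\item If $H$ is a subgraph of $G$ with $t\ge\log n/(6k)^2$ vertices, then
\begin{equation}\label{eq:main}
\sep(H)\le\frac{t}{\log t}\cdot(\log\log t)^2\;.
\end{equation}
\end{enumerate}
\end{theo}

The same bound follows for vertex separators, by deleting one end of each separator edge.

Let us compare the two proofs. In~\cite{MS}, the graph $G$ is a pruned random subgraph of the hypercube, and item~$(iii)$ is reached through edge expansion, in three stages. A small subgraph has a sparse cut because a ball-growing argument would otherwise produce a short cycle. A large subgraph has a sparse cut by an average-distance argument in the style of Linial, London and Rabinovich~\cite{LLR}. These cuts may be very unbalanced, so the third stage removes them one after another until a separator has accumulated. We know of no other proof; Munaro's recent variant for Hamming graphs~\cite{Munaro} also works with expansion and girth.

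We keep the random graph of~\cite{MS} and its threshold between small and large subgraphs. The three stages are replaced by one observation: \emph{a sparse random set meets most members of any family of large sets}. We apply it to a family with at most one set for each pair of vertices. In a large subgraph this set consists of the coordinates in which the two vertices differ, and the outcome is already a separator. In a small subgraph it is the path of a prescribed length between them, and the outcome leaves a forest. The only fact about separators that we quote is the classical one on centroids.

\begin{fact}[Jordan~\cite{Jordan}]\label{fact:centroid}
Every forest on $t$ vertices has a vertex whose deletion leaves no component with more than $t/2$ vertices.
\end{fact}

We also shorten the construction to one first-moment computation, which needs no variance estimate and handles all values of $n$ at once.

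\subsection{Removing the iterated logarithm}

The first open problem in~\cite{MS} asks whether the $\log\log t$ factors in~(\ref{eq:main}) are needed. Our argument extends to show that for bounded $k$ they are not.

\begin{theo}\label{theo:sharp}
The graph $G$ in Theorem~\ref{theo:main} can be chosen so that every subgraph $H$ with $t\ge2$ vertices and $m$ edges also satisfies
$$\sep(H)\le144\log(8k)\cdot\frac{m}{\log t}\le432k\log(8k)\cdot\frac{t}{\log t}\;.$$
\end{theo}

For each fixed $k\ge5$, the order $t/\log t$ is best possible among graphs satisfying items~$(i)$ and~$(ii)$; see Section~\ref{sec:conc}. A related construction is due to Ostrovskii~\cite{Ostrovskii}, who found cubic graphs of girth $\Omega(\log\log n)$ that embed in $\ell_1$ with bounded distortion. We need logarithmic girth, but it will suffice to control the distortion of short paths.

\subsection{Paper overview}

Section~\ref{sec:app} records two consequences of Theorem~\ref{theo:sharp}. The entire proof of Theorem~\ref{theo:main} is in Section~\ref{sec:proof}, which can be read immediately. Section~\ref{sec:sharp} adds what is needed for Theorem~\ref{theo:sharp}, and Section~\ref{sec:conc} discusses optimality.

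\section{Applications of Main Results}\label{sec:app}

We refer to~\cite{MS} for the many applications of Theorem~\ref{theo:main}. Here we repeat two of the deductions made there, with Theorem~\ref{theo:sharp} as the input.

\subsection{Hereditary families with small separators}

A family of graphs is \emph{hereditary} if it contains all induced subgraphs of its members. Lipton, Rose and Tarjan~\cite{LRT} proved that such a family has bounded average degree if its $t$-vertex members have vertex separators of size $t/(\log t)^{1+\epsilon}$. By~\cite{MS}, separators of size $(t/\log t)(\log\log t)^2$ do not suffice. In fact, any unbounded factor can replace $(\log\log t)^2$.

\begin{coro}
For every function $\omega(t)\to\infty$ there is a hereditary family of unbounded average degree whose members on $t\ge2$ vertices have vertex separators of size at most $\max\{1,\,\omega(t)t/\log t\}$.
\end{coro}

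\begin{proof}
For each integer $k\ge2$ take a graph from Theorem~\ref{theo:sharp}, with $n$ so large that $\omega(t)\ge432k\log(8k)$ for all $t\ge\log n/(6k)^2$. Let the family consist of the induced subgraphs of these graphs. Those with fewer than $\log n/(6k)^2$ vertices are forests, and Fact~\ref{fact:centroid} applies to them. Theorem~\ref{theo:sharp} covers the others.
\end{proof}

\subsection{Decompositions into edge expanders}

The \emph{edge expansion} of a graph is the minimum, over non-empty sets $S$ of at most half its vertices, of the number of edges leaving $S$ divided by $|S|$. Trevisan~\cite{Trevisan} showed that deleting at most half the edges of an $n$-vertex graph can make every component have edge expansion $\Omega(1/\log n)$. The example in~\cite{MS} matches this up to a factor of $O((\log\log n)^2)$. To remove that factor we use a standard fact.

\begin{fact}\label{fact:moore}
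If a graph of girth $g$ has $t$ vertices and at least $2t$ edges, then $\log t\ge(g-1)/2$.
\end{fact}

Indeed, such a graph has a subgraph of minimum degree at least $3$, to which the Moore bound applies.

\begin{coro}
For all large $n$ there is an $n$-vertex graph of maximum degree at most $48$ in which every deletion of at most half the edges leaves a component of edge expansion $O(1/\log n)$.
\end{coro}

\begin{proof}
Take $k=8$ in Theorem~\ref{theo:sharp}. Some remaining component $H$ has average degree at least $4$, so by Fact~\ref{fact:moore} its order $t$ satisfies $\log t=\Omega(\log n)$. Its edge expansion is at most $\sep(H)/(t/3)=O(1/\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

The \emph{Hamming distance} between two points of $\{0,1\}^d$ is the number of coordinates in which they differ. The cube $Q_d$ joins the pairs at Hamming distance $1$, and the \emph{direction} of an edge is the coordinate it changes. We first find a subgraph of $Q_d$ satisfying items~$(i)$ and~$(ii)$, and then show that item~$(iii)$ follows.

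\subsection{Construction}

The following is a variant of~\cite[Lemma~3.1]{MS}, and the way we count cycles is taken from there.

\begin{lemma}\label{lemma:construction}
Let $d=\lceil\log n\rceil\ge20$ and $2\le k\le d/2$. Then $Q_d$ has an $n$-vertex subgraph with average degree at least $k$, maximum degree at most $6k$ and girth at least $d/(6k)^2$.
\end{lemma}

\begin{proof}
Consider the subgraph of $Q_d$ induced by the binary expansions of $0,\dots,n-1$. Flipping the bit of value $2^i$ sends at most $2^i$ of these numbers out of range, so the degrees sum to at least $dn-2^d\ge0.9dn$. Keep each edge independently with probability $q=2k/d$. The expected number of edges kept is at least $0.9kn$.

Call a subgraph \emph{bad} if it is a star with $s=\lfloor6k\rfloor+1\ge13$ edges, or a cycle shorter than $d/(6k)^2$. The expected number of bad stars is at most
$$n\binom ds q^s\le n(2ek/s)^s\le n(e/3)^{13}<n/3\;.$$
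A cycle uses each direction an even number of times. A cycle of length $2j$ can therefore be specified by a starting vertex, one of at most $(2j)^j$ pairings of its steps, and a direction for each pair. If $2j<d/(6k)^2$, the expected number of such cycles is thus at most $n(2jdq^2)^j\le n9^{-j}$. The sum over $j\ge2$ is at most $n/72$.

Delete one edge from each bad subgraph. The degree and girth bounds now hold, and the expected number of remaining edges is at least
\begin{equation}\label{eq:slack}
0.9kn-\frac n3-\frac n{72}\ge\frac{kn}2+\frac n3\;.
\end{equation}
Hence some outcome has average degree at least $k$.
\end{proof}

\subsection{Separators from hitting sets}

In this subsection $H$ is a graph with $t$ vertices and $m$ edges. We start with the usual random choice of a hitting set (see, e.g.,~\cite{AS}).

\begin{lemma}\label{lemma:hit}
Let each edge of $H$ have a color from a finite set $\Omega$, and let $p,r>0$. Suppose we are given a list of at most $t^2$ subsets of $\Omega$, each of size at least $r$. Then there is a set $I\subseteq\Omega$ such that at most $2pm$ edges have their color in $I$, and at most $2e^{-pr}t^2$ members of the list are disjoint from $I$.
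\end{lemma}

\begin{proof}
Put each color in $I$ independently with probability $\min\{p,1\}$. The two quantities have expectations at most $pm$ and $e^{-pr}t^2$. By Markov's inequality, each exceeds twice its expectation with probability less than $1/2$.
\end{proof}

Our first application samples coordinates in order to tell distant points apart, as Indyk and Motwani~\cite{IM} do in nearest-neighbor search.

\begin{lemma}\label{lemma:cube}
Let $H\subseteq Q_d$ and $r>0$. Suppose that for each $v\in V(H)$, at most $t/3$ vertices of $H$ are within Hamming distance $r$ of $v$. Then $\sep(H)\le6m/r$.
\end{lemma}

\begin{proof}
Color each edge by its direction. For every ordered pair of vertices at Hamming distance more than $r$, list the set of coordinates in which they differ. Take $I$ from Lemma~\ref{lemma:hit} with $p=3/r$, and delete the at most $6m/r$ edges whose direction is in $I$. Two vertices that are still connected agree on all coordinates in $I$. The number of ordered pairs of such vertices, including the pairs $(v,v)$, is therefore at most
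$$t^2/3+2e^{-3}t^2<(2t/3)^2\;.$$
So every component has fewer than $2t/3$ vertices.
\end{proof}

Our second application samples edges. The edge count in its proof is a weak form of the Moore bound of Alon, Hoory and Linial~\cite{AHL}.

\begin{lemma}\label{lemma:girth}
If $t\ge16$ and $H$ has maximum degree $\Delta$ and girth at least $7(\log t)^2$, then $\sep(H)\le4t/\log t+\Delta$.
\end{lemma}

\begin{proof}
Give each edge its own color, and list the paths with $r=\lceil3(\log t)^2\rceil$ edges. The girth exceeds $2r$, so such a path is determined by its ends, and the list has at most $t^2$ members. Put $p=1/\log t\le1/4$. Since $2e^{-pr}t^2\le2/t<1$, Lemma~\ref{lemma:hit} gives a set $F$ of at most $2pm$ edges that meets all these paths. Every cycle contains one of the paths, so $H-F$ is a forest. Hence $m\le t+|F|\le t+m/2$, which gives $m\le2t$ and $|F|\le4t/\log t$. By Fact~\ref{fact:centroid}, we get a separator by adding to $F$ the edges at one vertex.
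\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $d=\lceil\log n\rceil$ and take $G$ from Lemma~\ref{lemma:construction}, so that items~$(i)$ and~$(ii)$ hold. Let $H\subseteq G$ have $t\ge\log n/(6k)^2$ vertices and $m\le3kt$ edges. From $d\ge\log n\ge2^{648k}$ and $7(6k)^2\le2^{48k}$ we get $7(6k)^2\le d^{1/3}$ and $t\ge2^{600k}$.

If $\log t\le d^{1/3}$, then the girth of $H$ is at least $d/(6k)^2\ge7d^{2/3}\ge7(\log t)^2$. Lemma~\ref{lemma:girth} gives
$$\sep(H)\le\frac{4t}{\log t}+6k\le\frac{5t}{\log t}\le\frac{t}{\log t}\cdot(\log\log t)^2\;.$$

If $\log t>d^{1/3}$, put $r=\log t/(4\log d)$. A Hamming ball of radius $r$ has at most $(d+1)^r\le d^{2r}=\sqrt t\le t/3$ points. Lemma~\ref{lemma:cube} and the bound $k\le\frac1{648}\log d$ give
\[
\sep(H)\le\frac{18kt}{r}=\frac{t}{\log t}\cdot72k\log d\le\frac{t}{\log t}\cdot\Big(\frac{\log d}{3}\Big)^2\le\frac{t}{\log t}\cdot(\log\log t)^2\;.\qedhere
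\]
\end{proof}

\section{Proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

The factor $\log d$ above comes from the volume of a Hamming ball. To avoid it, we arrange that small Hamming balls induce only small components in $G$.

Put $K=(8k)^4$. Call a path in $Q_d$ \emph{folded} if, for some integer $1\le j\le d/K$, it has $4j$ edges and its ends are at Hamming distance at most $2j$. At most $2j$ directions occur an odd number of times on such a path, so it has $j$ disjoint pairs of steps of equal direction. It can thus be specified by a starting vertex, a set of $2j$ steps, a pairing of that set, and $3j$ directions (one for each pair and one for each other step). In the proof of Lemma~\ref{lemma:construction}, the expected number of folded paths is therefore at most
$$n\sum_{1\le j\le d/K}2^{4j}(2j)^jd^{3j}q^{4j}=n\sum_{1\le j\le d/K}\Big(\frac{512k^4j}{d}\Big)^j\le n\sum_{j\ge1}8^{-j}=\frac n7\;.$$
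This is less than the surplus $n/3$ in~(\ref{eq:slack}), so we may declare folded paths bad as well. We obtain a graph $G$ with no folded path that satisfies Lemma~\ref{lemma:construction}, and hence Theorem~\ref{theo:main}.

Let $H\subseteq G$ have $t\ge2$ vertices and $m\le3kt$ edges, and put $r=\lfloor\log t/(3\log K)\rfloor\le d$. If $r=0$, the claimed bound is at least $m$, and we delete all edges. Otherwise $r\ge\log t/(24\log(8k))$, so it suffices to prove that $\sep(H)\le6m/r$. Note that $K^{2r}\le t/K<t/3$.

As in the region-growing method of Leighton and Rao~\cite{LR}, we ask whether some ball holds a large share of the vertices. By Lemma~\ref{lemma:cube}, we may assume that there is a vertex $v$ with $|B_r|>t/3$, where $B_i$ denotes the set of vertices of $H$ within Hamming distance $i$ of $v$. Then
$$K^{2r}<|B_r|\le\sum_{i=0}^r\binom di\le(ed/r)^r\;,$$
and so $2r<2ed/K^2\le d/K$.

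Each edge of $H$ leaves at most one of the sets $B_r,\dots,B_{2r-1}$. Choose one of them, $B$, that is left by at most $m/r$ edges, and delete those edges. Every component outside $B$ has fewer than $2t/3$ vertices. Any two vertices of $B$ are at Hamming distance less than $4r$, so a path with $8r$ edges inside $B$ would be folded, with $j=2r$. Every component inside $B$ therefore has diameter less than $8r$, and hence has at most $(6k+1)^{8r}\le K^{2r}<t/3$ vertices. The deleted edges form a separator. \qed

\section{Concluding Remarks and Open Problems}\label{sec:conc}

\begin{itemize}

\item Theorem~\ref{theo:sharp} is optimal up to a constant factor for each fixed $k\ge5$. Let $G$ satisfy items~$(i)$ and~$(ii)$, let $g$ be its girth, and put $t_0=2^{(g-1)/2}$. Suppose that every subgraph on $t\ge t_0$ vertices has an edge separator of size at most $\epsilon t/\log t$. Split $G$ recursively until all pieces have fewer than $t_0$ vertices. Each vertex takes part in at most $2\log n$ splits, so at most $2\epsilon n\log n/\log t_0=O(\epsilon k^2n)$ edges are deleted. By Fact~\ref{fact:moore}, fewer than $2n$ of the at least $5n/2$ edges survive. Hence $\epsilon=\Omega(1/k^2)$.

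\item We do not know the best dependence on $k$ in Theorem~\ref{theo:sharp}. Moshkovitz and Shapira~\cite{MS} proposed to reach $O(kt/\log t)$ through an isoperimetric conjecture on subgraphs of the cube. Our proof does not use that conjecture, and its bound is larger by a factor of $O(\log k)$.

\end{itemize}

\end{document}
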